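\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\nn}{\mathbf n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{\Large\bf Optimal regularity up to the boundary for stable solutions to semilinear elliptic equations with any nonnegative nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded $C^1$ domain and let $f\ge0$ be locally Lipschitz. We show that every nontrivial classical stable solution to $-\Delta u=f(u)$ with zero boundary values
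\begin{itemize}
\item has no critical point, and is bounded by $C\|u\|_{L^1(\Omega)}$, in a neighborhood of $\partial\Omega$, in every dimension $n\ge2$;
\item satisfies the global BMO estimate when $n=10$ and the global endpoint Morrey estimate when $n\ge11$.
\end{itemize}
The neighborhood and all constants depend only on $\Omega$. Peng, Zhang and Zhou proved the global estimates for smooth convex $\Omega$ and nondecreasing $f$. We remove both the convexity and the monotonicity. Moving planes are replaced by a localized form of continuous Steiner symmetrization, combined with stability.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^n$ is bounded, open and connected, $n\ge2$, the function $f\colon\R\to\R$ is locally Lipschitz, and $F(t)=\int_0^tf$. We study solutions $u\in C^2(\Omega)\cap C^0(\overline\Omega)$ to
\begin{equation}\label{eq}
-\Delta u=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
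\end{equation}
With $f'_-(t)=\liminf_{h\to0}(f(t+h)-f(t))/h$, such a solution is \emph{stable} if
\[
Q(\xi):=\int_\Omega\big(|D\xi|^2-f'_-(u)\xi^2\big)\,dx\ge0\qquad\forall\xi\in C_c^\infty(\Omega).
\]

A priori estimates for stable solutions pass to the extremal solution of the Gelfand problem, and this is a main reason for their study; see \cite{BV}. For $f\ge0$, Cabr\'e, Figalli, Ros-Oton and Serra \cite[Theorem 1.2]{CFRS} proved that every stable solution $u\in C^2(B_1)$ to $-\Delta u=f(u)$ satisfies
\begin{equation}\label{H1}
\|Du\|_{L^2(B_{1/2})}\le C(n)\|u\|_{L^1(B_1)},
\end{equation}
together with a H\"older estimate when $n\le9$. When $n\ge10$ there is no interior $L^\infty$ estimate, and one works with
\[
\|w\|_{{\rm BMO}(\Omega)}=\sup_{y\in\Omega,\,r>0}\inf_{c}\fint_{\Omega\cap B_r(y)}|w-c|,\qquad
\|w\|^p_{M^{p,\beta}(\Omega)}=\sup_{y\in\Omega,\,r>0}r^{\beta-n}\int_{\Omega\cap B_r(y)}|w|^p .
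\]
Write $X_{10}={\rm BMO}$, and for $n\ge11$ write
\[
X_n=M^{p_n,\,2+\frac4{p_n-2}},\qquad p_n=\frac{2(n-2\sqrt{n-1}-2)}{n-2\sqrt{n-1}-4}.
\]
The Morrey estimates with $p<p_n$ are in \cite{CFRS}. The endpoint, which is optimal in this scale of spaces, is due to Peng, Zhang and Zhou.

\begin{thm}[{\cite[Theorem 1.2]{PZZ}}]\label{old}
Let $n\ge10$ and $f\ge0$. Every stable solution $u\in C^2(B_1)$ to $-\Delta u=f(u)$ satisfies
\begin{equation}\label{int}
\|u\|_{X_n(B_{1/2})}\le C(n)\|u\|_{L^1(B_1)}.
\end{equation}
If in addition $f$ is nondecreasing and $\Omega$ is smooth and convex, then every positive stable solution $u\in C^2(\overline\Omega)$ to \eqref{eq} satisfies
\begin{equation}\label{glob}
\|u\|_{X_n(\Omega)}\le C(\Omega)\|u\|_{L^1(\Omega)}.
\end{equation}
\end{thm}

Put $d(x)={\rm dist}(x,\partial\Omega)$ and $\Omega_\rho=\{x\in\Omega:d(x)<\rho\}$. The proof of \eqref{glob} in \cite{PZZ} rests on an $L^\infty$ bound in $\Omega_\rho$, which comes from moving planes \cite{GNN,FLN} and uses the convexity of $\Omega$. An extension of \eqref{glob} to $C^3$ domains is anticipated in \cite[Remark 1.4]{PZZ}.

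Since then, Huang, Zhou and Zou \cite{HZZ} have extended \eqref{int} to sign-changing $f$, with an additional term on the right-hand side. Their results are interior, and they announce work on the boundary problem. For $n\le9$, the global H\"older estimate of \cite{CFRS} has been extended to $C^{1,1}$ domains by Erneta \cite{Er} and to nonconvex $f$ by Le \cite{Le}. All the boundary estimates in \cite{CFRS,Er,Le,PZZ} assume that $f$ is nondecreasing.

Our first result is that the global estimate holds under the same assumption on $f$ as \eqref{int}, and in every $C^1$ domain.

\begin{thm}\label{main}
Let $n\ge10$, let $\Omega$ be of class $C^1$ and let $f\ge0$. Then every stable solution to \eqref{eq} satisfies \eqref{glob}, with a constant depending only on $\Omega$.
\end{thm}

Near the boundary much more is true. Stable solutions are monotone and bounded there in every dimension, as if the domain were convex. Let $\nn(p)$ be the inner unit normal at $p\in\partial\Omega$.

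\begin{thm}\label{bdry}
Let $n\ge2$ and let $\Omega$ be of class $C^1$. There are $\rho,C>0$, depending only on $\Omega$, such that for every $f\ge0$ and every stable solution $u\not\equiv0$ to \eqref{eq},
\begin{equation}\label{mono}
Du\cdot\nn(p)\ge0.99\,|Du|>0\quad\text{in }\Omega\cap B_{2\rho}(p),\qquad\forall p\in\partial\Omega,
\end{equation}
and
\begin{equation}\label{Linf}
\|u\|_{L^\infty(\Omega_\rho)}\le C\|u\|_{L^1(\Omega)}.
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Let $\Omega$ be of class $C^1$, and let $u$ be an $L^1(\Omega)$ limit of stable solutions to \eqref{eq} with nonlinearities $f_k\ge0$. Then $u$ satisfies \eqref{Linf}, and also \eqref{glob} when $n\ge10$.
\end{cor}

In particular, the singular set of an extremal solution keeps a distance from $\partial\Omega$ that does not depend on the nonlinearity.

\begin{rem}\label{rem}
(i) In \eqref{Linf}, $L^\infty$ cannot be replaced by $C^\alpha$ or by $W^{1,2}$. Indeed, the solutions for $f(t)=k^2(1-t)_+$ are stable, lie between $0$ and $1$, and tend to $1$ locally uniformly as $k\to\infty$. Such boundary layers are the main difficulty when $f$ is not monotone.

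(ii) Without stability, positive solutions in a nonconvex domain can concentrate at the boundary, even for $f(t)=t_+^p$; see \cite{DMP}.

(iii) By \eqref{Linf}, any interior Lebesgue or Morrey estimate of $u$ by $\|u\|_{L^1}$ becomes global when $f\ge0$. Our proof uses the sign of $f$ in an essential way, and we do not treat sign-changing $f$.
\end{rem}

\subsection{Ideas of the proofs}

From now on $\Omega$ is $C^1$, $f\ge0$, and $u\not\equiv0$ is a stable solution to \eqref{eq}. Thus $u$ is positive and superharmonic. We write
\[
g=|Du|,\qquad \nu=Du/g\quad\text{on }\{g>0\}.
\]
Sets defined by conditions on $\nu$ are subsets of $\{x\in\Omega:g(x)>0\}$. The constants $c,C$ depend only on $n$ unless we say otherwise.

Extend $\nn$ continuously to $\R^n$, and let $\delta=\delta(n)\le10^{-3}$ be the constant fixed in Section 3. Given $p\in\partial\Omega$ and $r>0$, move $p$ to the origin, rotate $\nn(p)$ to $e_n$, and dilate the variable $x$ by $1/r$. We call the new coordinates an \emph{$R$-chart at scale $r$} if
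\[
\Omega\cap B_R=\{x_n>\gamma(x')\}\cap B_R,\qquad |\gamma|,\ |D\gamma|,\ |\nn-e_n|\le\delta\quad\text{in }B_R .
\]
Since $\Omega$ is $C^1$, this holds for all $p$ once $r\le r(\Omega,R)$. In a chart we put $s=\nu\cdot e_n=u_n/g$ and
\[
M_x(t)=\sup_{0<t'\le t}\frac1{|B_{t'}|}\int_{B_{t'}(x)\cap\{s<0.99\}}g,\qquad
b_x(t)=\frac1t\Big(\fint_{B_{t/4}(x+te_n)}u-u(x)\Big).
\]
So $M_x$ measures the failure of monotonicity near $x$, and $b_x$ is the mean slope of $u$ above $x$.

Theorem \ref{bdry} follows from three propositions. By Remark \ref{rem}(i) we cannot bound the whole energy near $\partial\Omega$, so we only look at
\[
\cY(r)=\int_{\Omega_r\cap\{\nu\cdot\nn<0.995\}}g^2 .
\]
The first proposition says that this part decays faster than any power.

\begin{prop}\label{decay}
For every $N\ge1$ there are $\rho_N,C_N>0$, depending only on $N$ and $\Omega$, such that
\[
\cY(r)\le C_Nr^{2N}\int_{\Omega\setminus\Omega_{\rho_N}}g^2\qquad\forall r\le\rho_N .
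\]
\end{prop}

To prove it, we pair each point where $u_n<0$ with the nearest point below it at the same level. The Laplacian takes the same value at both points. This produces a cutoff function in the vertical direction that costs almost nothing on $\{u_n<0\}$, and we insert that cutoff into the stability inequality. The pairing comes from Brock's continuous Steiner symmetrization \cite{Br}. We compute through interactions of pairs of intervals, as is done for nonlocal energies in \cite{CHVY}.

Smallness of $\cY$ is of no use if $u$ is almost constant above a thin boundary layer. The second proposition shows that $u$ is then almost constant in the whole interior. Its proof combines a Rellich identity on superlevel sets with Serrin's sweeping argument.

\begin{prop}\label{plateau}
There are $R=R(n)\ge10$ and $N_0=N_0(n)$ with the following property. Let $\rho>0$, and consider an $R$-chart at a scale $r\le r(\Omega,\rho)$. Suppose that for some $\lambda>0$ and $x\in\Omega\cap B_2$,
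\[
\int_{B_R\cap\{s<0.994\}}g^2\le\lambda^2,\qquad M_x(4)\le\lambda,\qquad b_x(1)\le\lambda .
\]
Then, in the original variables, $\|Du\|_{L^2(\Omega\setminus\Omega_\rho)}\le C(\Omega,\rho)\,r^{-N_0}\lambda$.
\end{prop}

The third turns approximate monotonicity into exact monotonicity, by a De Giorgi iteration.

\begin{prop}\label{epsreg}
Let $R$ be as above. There is $\ep_0=\ep_0(n)\in(0,1)$ with the following property. Suppose that in an $R$-chart, for some $\lambda>0$,
\[
\int_{B_R\cap\{s<0.994\}}g^2\le\ep_0\lambda^2,
\]
and that $b_x(1)\ge\lambda$ for every $x\in\Omega\cap B_2$ with $M_x(4)\le\lambda$. Then $u_n\ge0.99\,g$ in $\Omega\cap B_1$.
\end{prop}

Section 2 collects some consequences of stability. The three propositions are proved in Sections 3--5, and the main results in Section 6.

\section{Some consequences of stability}

We work in an $R$-chart and write $f$ for $f(u)$ when no confusion can arise. The following qualitative fact is proved in the appendix. The neighborhood in it depends on $u$, and we use it only to justify test functions and to know that $\cY$ is finite.

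\begin{lem}\label{qual}
We have $g>0$ near $\partial\Omega$, and $\nu(x)\to\nn(p)$ as $x\to p\in\partial\Omega$.
\end{lem}

By elliptic regularity, $u\in W^{3,q}_{\rm loc}$ for all $q<\infty$, and $-\Delta u_i=f'_-(u)u_i$. Put $A=g|D\nu|=|(I-\nu\otimes\nu)D^2u|$ on $\{g>0\}$, and $A=0$ elsewhere. On $\{g>0\}$, direct computation gives
\begin{equation}\label{id}
|D^2u+f\,\nu\otimes\nu|\le CA,\qquad Dg=-f\nu+g\big(\partial_\nu\nu-(\dv\nu)\nu\big),
\end{equation}
and $g(\Delta g+f'_-(u)g)=A^2$.

If $\zeta$ is a Lipschitz function of $(x,s)$, then $g\zeta$, extended by zero to $\{g=0\}$, is locally Lipschitz. We call $\zeta$ \emph{admissible} if $g\zeta$ has compact support in $\Omega$. By Lemma \ref{qual}, this is the case if $\zeta$ vanishes both for $s\ge0.999$ and for $x$ outside a compact subset of $B_R$. If one of $\zeta,\zeta'$ is admissible, the equation for $g$ gives
\[
Q(g\zeta,g\zeta')=\cB(\zeta,\zeta'):=\int\big(g^2D\zeta\cdot D\zeta'-A^2\zeta\zeta'\big).
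\]
To justify this near $\{g=0\}$, multiply the admissible function by $\min\{1,(g/\ep-1)_+\}$ and let $\ep\to0$. The errors vanish because $D^2u$ is locally bounded and $|\{0<g<2\ep\}|\to0$. Hence, for admissible $\zeta$,
\begin{equation}\label{SZ}
\cB(\zeta,\zeta)\ge0,\qquad \cB(s,\zeta)=0 .
\end{equation}
The first relation is the inequality of Sternberg and Zumbrun \cite{SZ}, and the second is the equation for $u_n$. For a constant $\kappa\le0.999$ and $\eta\in C_c^{0,1}(B_R)$ they give
\begin{equation}\label{SZk}
0\le\cB\big((\kappa-s)_+\eta,(\kappa-s)_+\eta\big)=\int g^2(\kappa-s)_+^2|D\eta|^2-\kappa\int A^2(\kappa-s)_+\eta^2 .
\end{equation}

The next lemma localizes, in the direction of the gradient, an argument of \cite[Section 2]{CFRS}.

\begin{lem}\label{RH}
Let $\frac14\le\kappa<\kappa'\le0.999$ and $\eta\in C_c^{0,1}(B_R)$. For a.e.\ $t>0$, each of
\[
\int_{\{s<\kappa\}}(A^2+fg)\eta^2,\qquad \|g^2\eta^2\|_{L^{\frac n{n-1}}(\{s<\kappa\})},\qquad
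\int_{\{u=t\}\cap\{s<\kappa\}}g^2\eta^2\,d\mathcal H^{n-1}
\]
is at most $J:=C(\kappa'-\kappa)^{-2}\int_{\{s<\kappa'\}}g^2(\eta^2+|D\eta|^2)$.
\end{lem}

\begin{proof}
Let $\kappa''=(\kappa+\kappa')/2$. By \eqref{SZk} with $\kappa'$,
\[
\int_{\{s<\kappa''\}}A^2\eta^2\le\frac C{\kappa'-\kappa}\int_{\{s<\kappa'\}}g^2|D\eta|^2 .
\]
Let $\omega(s)$ be $1$ for $s\le\kappa$, $0$ for $s\ge\kappa''$, and affine in between. Put $\Theta=g^2\omega(s)\eta^2$. By \eqref{id},
\[
|D\Theta+2fg\,\omega\eta^2\nu|+|\dv(\Theta\nu)+2fg\,\omega\eta^2|\le C\Big(\frac{gA\eta^2}{\kappa'-\kappa}+g^2|\eta||D\eta|\Big)\mathbf 1_{\{s<\kappa''\}},
\]
and the right-hand side has integral at most $J$. Since $\int\dv(\Theta\nu)=0$ and $f\ge0$, we bound first $\int fg\,\omega\eta^2$, and then $\int|D\Theta|$ and $\int|\dv(\Theta\nu)|$. The Sobolev inequality and the divergence theorem on $\{u>t\}$ finish the proof.
\end{proof}

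We also use the weak Harnack inequality for superharmonic functions. Suppose that $v=u-c_0\ge0$ in a connected open set $O\subset\Omega$, where $c_0\in\R$. Let $S\Subset O$, and let $B\Subset O$ be a ball. The mean value inequality along chains of balls, \eqref{H1} and \eqref{SZ} give
\begin{equation}\label{Har}
\|v\|_{L^1(S)}+\|g\|_{L^2(S)}+\|A\|_{L^2(S)}\le C(O,S,B)\fint_Bv .
\end{equation}

\begin{lem}\label{cone}
Let $\cC=\{y:|y'|<y_n\}$, $x\in\Omega\cap B_2$ and $0<4t\le R-2$. Then
\begin{equation}\label{c1}
u\ge u(x)-CtM_x(4t)\quad\text{in }(x+\cC)\cap B_{2t}(x).
\end{equation}
Moreover, let $S_t$ be the convex hull of $B_{t/4}(x+te_n)\cup B_{t/8}(x+\frac t2e_n)$. For some $m=m(n)\ge1$,
\begin{gather}
b_x(t/2)\ge2^{1-m}b_x(t)-CM_x(4t),\label{c2}\\
c\big(2b_x(t)-b_x(t/2)\big)\le\fint_{S_t}g\le\Big(\fint_{S_t}g^2\Big)^{1/2}\le C\big(|b_x(t)|+M_x(4t)\big).\label{c3}
\end{gather}
\end{lem}

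\begin{proof}
Let $\cC'=\{|y'|<2y_n\}$. For unit vectors $e\in\cC'$ we have $\partial_eu\ge-g\mathbf 1_{\{s<0.99\}}$. Integrating along rays from $x$, which stay in $\Omega$, we get
\[
\int_{(x+\cC')\cap B_{4t}(x)}(u(x)-u)_+\le Ct^n\int_{B_{4t}(x)\cap\{s<0.99\}}\frac{g(y)\,dy}{|y-x|^{n-1}}\le Ct^{n+1}M_x(4t).
\]
The function $(u(x)-u)_+$ is subharmonic, and $B_{|y-x|/4}(y)\subset x+\cC'$ for $y\in x+\cC$. This gives \eqref{c1} where $t\le|y-x|<2t$. Applying it with smaller $t$ covers the remaining points.

Now apply \eqref{Har}, rescaled, to $v=u-u(x)+CtM_x(4t)$. This gives \eqref{c2} and the last inequality in \eqref{c3}. The first inequality in \eqref{c3} follows from the Poincar\'e inequality on $S_t$.
\end{proof}

\section{Proof of Proposition \ref{decay}}

Let $K\ge C(n)$ be large. We work in a $6K$-chart and put
\[
\ell(x)=x_n+\frac{|x'|^2}{K^2},\qquad G_a=\{x\in\Omega\cap B_{6K}:\ell(x)<a\},\qquad Y=\int_{G_{15}\cap\{s<1/2\}}g^2 .
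\]
In $G_{15}$ we have $|x'|<4K$ and $|D\ell-e_n|+|\Delta\ell|\le C/K$. No constant $C$ below depends on $K$. By Lemma \ref{RH},
\begin{equation}\label{Y}
\int_{G_{14}\cap\{s<1/4\}}(A^2+fg+g^2)\le CY .
\end{equation}

We first construct the cutoff function. This step does not use stability.

\begin{lem}\label{css}
Let $\xi=(u_n)_-$. There is a smooth function $0\le Z\le1$, with $Z=1$ on $\{\ell\le3\}$ and $Z=0$ on $\{\ell\ge12\}$, such that
\[
\int_{G_{13}}\xi^2|DZ|\le\frac CK\,X,\qquad\text{where } X=\int_{G_{13}}\xi^2 .
\]
\end{lem}

\begin{proof}
We may assume that $X>0$. By Lemma \ref{qual}, $u\ge2t_0$ on $G_{14}\cap\{\xi>0\}$ for some $t_0>0$. Compose $u$ with a smooth nondecreasing function that vanishes near $0$ and is the identity on $[t_0,\infty)$. Then multiply by a cutoff that equals $1$ on $G_{14}$ and vanishes outside $G_{15}$. This gives $0\le U\in C_c^2(\R^n)$ with $U=u$ on $G_{14}\cap\{u>t_0\}$ and $(U_n)_-=\xi$ on $G_{14}$. In this proof we write $\xi=(U_n)_-$ everywhere.

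\medskip\noindent\emph{Step 1: chords.}
If $\xi(x)>0$, let $I_x=(a(x),x_n)$ be the component of $\{y:U(x',y)>U(x)\}$ with right endpoint $x_n$. Let $c(x)$ be its midpoint and $l(x)$ its half-length, and put $\bar x=(x',a(x))$. If $\xi(x)=0$, put $c(x)=x_n$. Define
\[
Z_0(x)=\min\Big\{1,\Big(5-c(x)-\frac{|x'|^2}{K^2}\Big)_+\Big\}.
\]
Since $-\delta\le a(x)\le x_n$, we have $Z_0=1$ on $\{\ell\le4\}$ and $Z_0=0$ on $\{\ell\ge11\}$.

On each vertical line almost every level of $U$ is regular. So the layer cake formula and the one-dimensional area formula give
\begin{equation}\label{cake}
U(z',y)=\int\xi(z',z_n)\mathbf 1_{I_z}(y)\,dz_n .
\end{equation}

Let $h>0$ be small. For $x,z\in\{\xi>0\}$ with $|x'-z'|_\infty<h$ put
\[
\sigma(x,z)=|I_z\cap(x_n-h,x_n+h)|-|I_z\cap(a(x)-h,a(x)+h)|,\qquad \theta=c(z)-c(x),
\]
and put $\sigma=0$ for all other pairs. With $T(y)=\max\{-h,\min\{y,h\}\}$ we have
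\begin{equation}\label{sig}
\sigma=T(z_n-x_n)-T(a(z)-x_n)-T(z_n-a(x))+T(a(z)-a(x)).
\end{equation}
In particular $\sigma(z,x)=-\sigma(x,z)$. We need two more properties.
\begin{itemize}
\item[(a)] $\sigma\theta\ge0$ and $|\sigma|\le2|\theta|$. If $\sigma\ne0$ and $|\theta|\le h$, then $|x_n-z_n|\le3h$.
\item[(b)] If $|x-z|\le h/2$ and $l(x),l(z)\ge h$, then $|\sigma|\ge\min\{2|\theta|,h/2\}$.
\end{itemize}
For (a), write $|I_z\cap(y-h,y+h)|=\varphi(|y-c(z)|)$. The function $\varphi$ is nonincreasing and $1$-Lipschitz, and it varies only on $[l(z)-h,l(z)+h]$. Moreover $\sigma=\varphi(|l(x)-\theta|)-\varphi(|l(x)+\theta|)$. This gives the first two claims. In the situation of the third it gives $|l(x)-l(z)|\le2h$, and so $|x_n-z_n|\le3h$.

For (b), the two middle terms in \eqref{sig} cancel. Hence $\sigma=\beta+T(2\theta-\beta)$ with $\beta=z_n-x_n$ and $|\beta|\le h/2$, and (b) follows.

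\medskip\noindent\emph{Step 2: use of the equation.}
Suppose that $\xi(x)Z_0(x)>0$. Then $U=u$ near $x$ and near $\bar x$, and $u(x)=u(\bar x)$. Hence $\Delta U(x)=\Delta U(\bar x)$. By \eqref{cake} and Taylor's formula,
\[
\int\sigma(x,z)\xi(z)\,dz=\int_{x+(-h,h)^n}U-\int_{\bar x+(-h,h)^n}U=o(h^{n+2})
\]
as $h\to0$, uniformly in $x$. Multiply by $\xi(x)Z_0(x)$, integrate, and use antisymmetry:
\begin{equation}\label{anti}
\iint\xi(x)\xi(z)\,\sigma(x,z)\big(Z_0(x)-Z_0(z)\big)\,dx\,dz=o(h^{n+2}).
\end{equation}

For the pairs involved we have $K^{-2}\big||x'|^2-|z'|^2\big|\le C_1h/K$, with $C_1=8\sqrt n\le K$. Call a pair \emph{near} if $|\theta|\le C_1h/K$, and \emph{far} otherwise. By (a), the integrand in \eqref{anti} is nonnegative on far pairs. On near pairs, $|\sigma|$ and $|Z_0(x)-Z_0(z)|$ are at most $Ch/K$, and the integrand vanishes unless $|x-z|\le Ch$ and $x,z\in G_{13}$. Therefore
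\begin{equation}\label{far}
\iint_{\rm far}\xi(x)\xi(z)|\sigma|\,|Z_0(x)-Z_0(z)|\le CK^{-2}h^{n+2}X+o(h^{n+2}).
\end{equation}

\medskip\noindent\emph{Step 3: smoothing.}
We claim that
\begin{equation}\label{bbm}
h^{-n-1}\iint_{|x-z|\le h/2}\xi(x)\xi(z)|Z_0(x)-Z_0(z)|\le CX/K+o(1).
\end{equation}
Near pairs contribute at most $CX/K$. Far pairs with $l(x),l(z)\ge h$ have $|\sigma|\ge h/K$ by (b), so \eqref{far} controls them. If $l(x)<h$ or $l(z)<h$, then Rolle's theorem gives $\xi(x)+\xi(z)\le Ch\|D^2U\|_\infty$, so these pairs contribute $O(h)$. This proves \eqref{bbm}.

Since $\xi$ is Lipschitz and translations are continuous in $L^1_{\rm loc}$, replacing $\xi(z)$ by $\xi(x)$ in \eqref{bbm} costs $o(1)$. Let $Z$ be the mollification of $Z_0$ at radius $h/2$. Then
\[
|DZ(x)|\le Ch^{-n-1}\int_{B_{h/2}(x)}|Z_0(z)-Z_0(x)|\,dz ,
\]
and the lemma follows for small $h$.
\end{proof}

Next we use stability to control the region where $u$ decreases.

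\begin{lem}\label{desc}
If $0<\ep<\frac1{10}$ and $K\ge K(n,\ep)$, then
\[
\int_{G_2}(A^2+fg+g^2)(\ep-s)_+\le C\ep^{1/12}Y .
\]
\end{lem}

\begin{proof}
Put $\zeta=(-\ep-s)_+$ and $w=g\zeta=(-u_n-\ep g)_+\le\xi$. By \eqref{id},
\begin{equation}\label{Dw}
|Dw-f(s+\ep)\nu|\le CA\quad\text{on }\{w>0\}.
\end{equation}

\medskip\noindent\emph{Step 1.} We construct a smooth $0\le\eta\le1$, equal to $1$ on $G_2$ and to $0$ outside $G_{12}$, with
\begin{equation}\label{cap}
\int w^2|D\eta|^2\le\ep Y .
\end{equation}
Fix a smooth probability density $\varrho$ supported in $B_\ep(e_n)$. For $0<h\le\frac12$ put $\eta_h(x)=\int Z(x+he)\varrho(e)\,de$. In the chart, $\eta_h$ has the required values, and
\[
|D\eta_h(x)|^2\le C(n,\ep)h^{-2}\fint_{B_\ep(e_n)}|Z(x+he)-Z(x)|\,de .
\]
For $e\in B_\ep(e_n)$ we have $\nu\cdot e<0$ on $\{w>0\}$. So \eqref{Dw} and $f\ge0$ give $\partial_ew\ge-C_2A$ there. Let
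\[
\alpha(x,e)=\sup_{0<h\le1/2}\frac1h\int_0^h\big(A\mathbf 1_{G_{13}\cap\{s<0\}}\big)(x+te)\,dt .
\]
The one-dimensional maximal theorem and \eqref{Y} give $\int\alpha(x,e)^2dx\le CY$.

If $x\in G_{12}$ and $w(x)>2C_2h\alpha(x,e)$, then $w\ge w(x)/2$ on the segment $[x,x+he]$. In that case
\[
w(x)^2|Z(x+he)-Z(x)|\le C\int_0^h(\xi^2|DZ|)(x+te)\,dt .
\]
Using Lemma \ref{css} and $X\le Y$, we obtain
\[
\int w^2|D\eta_h|^2\le C(n,\ep)\Big(\frac Y{hK}+\fint_{B_\ep(e_n)}\int_{G_{12}}\frac{w^2}{h^2}\mathbf 1_{\{w\le2C_2h\alpha\}}\,dx\,de\Big).
\]
The sum of the last integrand over all dyadic $h$ is at most $C\alpha^2$. So for every integer $j\ge1$ there is $h\in\{2^{-1},\dots,2^{-j}\}$ with
\[
\int w^2|D\eta_h|^2\le C(n,\ep)(2^j/K+1/j)Y .
\]
Choosing first $j$ and then $K$ large gives \eqref{cap}.

\medskip\noindent\emph{Step 2.} By \eqref{SZk} with $\kappa=-\ep$, \eqref{cap} and \eqref{Y}, we have $\cB(\zeta\eta,\zeta\eta)\le C\ep Y$. Let
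\[
\zeta'=\min\{1,(1-4s)_+\}\min\{1,(13-\ell)_+\}.
\]
Then $\cB(\zeta',\zeta')\le CY$ by \eqref{Y}, and $\zeta'=1$ where $\zeta\eta\ne0$. The Cauchy--Schwarz inequality for the nonnegative form $\cB$ yields
\begin{equation}\label{A2}
\int A^2\zeta\eta=-\cB(\zeta\eta,\zeta')\le C\ep^{1/2}Y .
\end{equation}

By \eqref{Dw}, $w\,\partial_nw\ge fg\zeta^3-CAg\zeta$. Expanding $\int\partial_n(e^{x_n}w^2\eta)=0$ and using \eqref{cap} and \eqref{A2}, we find
\[
\int(g^2\zeta^2+fg\zeta^3)\eta\le C\int Ag\zeta\eta+C\int w^2|D\eta|\le C\ep^{1/4}Y .
\]
Hence $\int_{G_2}(A^2+fg+g^2)\zeta^3\le C\ep^{1/4}Y$. Since $(\ep-s)_+\le\zeta+2\ep\mathbf 1_{\{s<\ep\}}$, the lemma follows from H\"older's inequality and \eqref{Y}.
\end{proof}

To reach the remaining directions we compare $s$ with a barrier, in the spirit of Korevaar's gradient estimate \cite{Ko}.

\begin{lem}\label{bar}
There is $\tau=\tau(n)\in(0,1)$ such that, if $\delta\le\tau$, $\ep\le\ep(n)$ and $K\ge K(n,\ep)$, then
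\[
\int_{G_\tau\cap\{s<0.996\}}g^2\le C\int_{G_2}(A^2+fg+g^2)(\ep-s)_+ .
\]
\end{lem}

\begin{proof}
Let $C_0=C_0(n)$ be the constant appearing in \eqref{div} below. Put
\[
k(t)=-C_0^{-1}\log\big(1-\beta(1-t)_+^2\big),
\]
where $\beta\in(0,1)$ is chosen so that $k(0)=0.998$. Choose $\tau$ so that $0.997\le k\le0.999$ on $[-\tau,\tau]$. On $[-\tau,\infty)$ the function $k$ is $C^{1,1}$ and nonincreasing. It vanishes for $t\ge1$, and $k''-C_0k'^2\ge2\beta/C_0$ for $t<1$.

Let $\kappa=k(\ell)$, $\zeta=(\kappa-s)_+$ and $\chi=\min\{1,(2-\ell)_+\}$. On $\{\zeta>0\}$ we have $Ds=D\kappa-D\zeta$. So the identity $\cB(s,\zeta\chi^2)=0$ becomes, after an integration by parts,
\begin{equation}\label{test}
\int g^2|D(\zeta\chi)|^2+\int A^2s\zeta\chi^2+\int_{G_1}\zeta\dv(g^2D\kappa)=\int g^2\zeta^2|D\chi|^2 .
\end{equation}
For large $K$ we have $|D\ell-e_n|+|\Delta\ell|\le\ep$. By \eqref{id} and $\partial_\nu\nu\cdot e_n=\partial_\nu s$,
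\[
-gDg\cdot D\ell\ge-fg(\ep-s)_+-g^2|Ds|-CgA(|s|+\ep).
\]
Also $\dv(g^2D\kappa)=g^2(k''|D\ell|^2+k'\Delta\ell)-2|k'|gDg\cdot D\ell$. On $\{\zeta>0\}$ we have $|Ds|\le|D\zeta|+2|k'|$ and $\zeta\le2$. Young's inequality therefore gives, in $G_1$,
\begin{equation}\label{div}
\begin{split}
\zeta\dv(g^2D\kappa)\ge{}&g^2\zeta\,(k''-C_0k'^2-\ep|k'|)-g^2|D\zeta|^2\\
&-\tfrac12A^2\zeta(|s|+\ep)-4|k'|fg(\ep-s)_+,
\end{split}
\end{equation}
with a constant $C_0$ that does not depend on $k$.

For small $\ep$, the first term on the right is at least $cg^2\zeta$. Insert \eqref{div} into \eqref{test}. Note that $\frac12(|s|+\ep)-s\le2(\ep-s)_+$, and that $\zeta=s_-$ outside $G_1$. We obtain
\[
\int_{G_1}g^2\zeta\le C\int_{G_2}(A^2+fg+g^2)(\ep-s)_+ .
\]
Finally, $\zeta\ge10^{-3}$ on $G_\tau\cap\{s<0.996\}$.
\end{proof}

We now fix $\delta=\min\{10^{-3},\tau/4\}$.

\begin{proof}[Proof of Proposition \ref{decay}]
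Given a small $\ep$, choose $K$ as in Lemmas \ref{desc} and \ref{bar}. For $r\le r(\Omega,6K)$, take the charts at scale $r$ centered at the points of a maximal $\frac14\sqrt\tau Kr$-separated subset of $\partial\Omega$. In the original variables, their sets $G_\tau$ cover $\Omega_{\tau r/2}$. Their sets $G_{15}$ lie in $\Omega_{16r}$ and overlap at most $C(n)$ times. Since $|s-\nu\cdot\nn|\le10^{-3}$, summing the two lemmas over the charts gives
\[
\cY(\tau r/2)\le C(n)\ep^{1/12}\cY(16r).
\]
Put $\vartheta=\tau/32$. Choosing $\ep$ small, we find $r_1=r_1(\Omega,N)$ such that
\[
\cY(\vartheta r)\le\vartheta^{2N}\cY(r)\qquad\forall r\le r_1 .
\]
Let $\rho_N=\vartheta r_1$. Then $\cY(r_1)\le\frac12\cY(r_1)+\int_{\Omega\setminus\Omega_{\rho_N}}g^2$, and $\cY(r_1)<\infty$ by Lemma \ref{qual}. Absorbing and iterating completes the proof.
\end{proof}

\section{Proof of Proposition \ref{plateau}}

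Dividing $u$ by $\lambda$, we may assume that $\lambda=1$. Let $R=100L$, where $L=L(n)\ge24$ is fixed in Step 3. Until then, $C_L$ denotes constants that may depend on $L$, while $C$ does not depend on $L$.

The hypotheses give $M_x(80L)\le C$. By \eqref{c1},
\begin{equation}\label{low}
u\ge u(x)-C_L\quad\text{in }O=(x+\cC)\cap B_{40L}(x).
\end{equation}
Put $z_0=20Le_n$ and $T=\{|y'|\le5,\ 10\le y_n\le11\}$. Let $S$ be the convex hull of $B_{1/4}(x+e_n)\cup T\cup B_{8L}(z_0)$. Its distance from $\partial O$ is at least $\frac14$. Since $b_x(1)\le1$, \eqref{Har} bounds $\|u-u(x)\|_{L^1(S)}$, $\|g\|_{L^2(S)}$ and $\|A\|_{L^2(S)}$ by $C_L$.

By \eqref{id}, Modica's function $P=g^2/2+F(u)$ satisfies $|DP|\le CgA$; this inequality is also used in \cite{HZZ}. Let $\bar P$ be the mean of $P$ on $S$. The Poincar\'e inequality gives
\begin{equation}\label{P}
\int_S\big(|u-u(x)|+g^2+|F(u)-\bar P|\big)\le C_L .
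\end{equation}

\medskip\noindent\emph{Step 1. There is $z\in B_L(z_0)$ such that $t_1:=\min_{\overline B_{3L}(z)}u$ satisfies}
\begin{equation}\label{seed}
|t_1-u(x)|\le C_L,\qquad F(t_1)\ge\bar P-C_L .
\end{equation}
We use the Alexandrov--Bakelman--Pucci argument. By \eqref{P}, $u\le u(x)+C_L$ somewhere in $B_L(z_0)$. Together with \eqref{low}, this gives the first inequality in \eqref{seed} for every $z\in B_L(z_0)$. It also shows that, for a large constant $H=H(n,L)$, the minimum of $u+H|\cdot-z|^2$ over $\overline B_{8L}(z_0)$ is attained at a point $y$ with $|y-z|\le3L$.

At such a point, $z=y+Du(y)/(2H)$, $D^2u(y)\ge-2HI$ and $\Delta u(y)\le0$. So the Jacobian of $y\mapsto z$ lies in $[0,1]$, and these contact points fill a set of measure at least $|B_L|$. By \eqref{P}, one of them satisfies $F(u(y))\ge\bar P-C_L$. Fix this $y$ and its $z$.

For $t\le7L$ let $\mu(t)=\min_{\partial B_t(z)}u$. This function is nonincreasing. With $t_y=|y-z|$ we have $\mu(t_y)=u(y)$ and $\mu(t)\ge u(y)-Ht^2$. The function $\mu(|\cdot-z|)$ is the infimum of the rotations of $u$ about $z$, so it is a Lipschitz weak supersolution of the equation. Hence $t^{n-1}|\mu'(t)|$ is nondecreasing and is at least $\int_0^t\varsigma^{n-1}f(\mu(\varsigma))\,d\varsigma$. For $t_y\le t\le3L$ it follows that
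\[
|\mu'(t)|\le C\,\frac{\mu(t)-\mu(2t)}t\le CHt,\qquad \int_{t/2}^tf(\mu)\le CHt .
\]
Summing over dyadic intervals,
\[
F(u(y))-F(t_1)=\int_{t_y}^{3L}f(\mu)|\mu'|\le CH^2L^2 .
\]
This proves \eqref{seed}.

\medskip\noindent\emph{Step 2. There are $\Lambda=\Lambda(n,L)\ge1$ and $C_3=C_3(n)\ge1$ such that}
\begin{equation}\label{thick}
\int_0^{t_1}\frac{dt}{\Phi(t)}\le C_3,\qquad\text{where }\Phi(t)^2=F(t_1)-F(t)+\Lambda^2 .
\end{equation}
For $0<t<t_1$, the vector field $V=u_nDu+(F(u)-F(t)-g^2/2)e_n$ is divergence free. Let
\[
\chi(y)=(y_n+4-3|y'|)_+\min\{1,(11-y_n)_+\}.
\]
For a.e.\ $t$, the divergence theorem in the chart gives
\[
\frac12\int_{\{u=t\}}g^2s\chi\,d\mathcal H^{n-1}=-\int_{\{u>t\}}V\cdot D\chi .
\]
On $\{u>t\}\cap\{\chi>0\}\cap\{y_n<10\}$ we have $F(u)\ge F(t)$, and so
\[
V\cdot D\chi\ge g^2\big(s^2-\tfrac12-3\sqrt{1-s^2}\big)\ge-Cg^2\mathbf 1_{\{s<0.99\}}.
\]
The rest of the support of $\chi$ lies in $T$. There, on $\{u>t\}$,
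\[
|V|\le C\big(g^2+(F(u)-F(t_1))_++F(t_1)-F(t)\big).
\]
Lemma \ref{RH} bounds the integral of $g^2\chi$ over $\{u=t\}\cap\{s<0\}$ by $C$. Using \eqref{P} and \eqref{seed}, and choosing $\Lambda$ large, we conclude that
\[
\int_{\Sigma_t}g^2|s|\,d\mathcal H^{n-1}\le C\Phi(t)^2,\qquad\text{where }\Sigma_t=\{u=t\}\cap\{|y'|<1,\ |y_n|<10\}.
\]

By \eqref{low} and \eqref{seed} we may also assume that $u\ge t_1-\Lambda$ on $T$. For a.e.\ $0<t<t_1-\Lambda$, the set $\Sigma_t$ then projects onto the unit ball of $\R^{n-1}$. By H\"older's inequality,
\[
c\le\int_{\Sigma_t}|s|\le\Big(\int_{\Sigma_t}g^2|s|\Big)^{1/3}\Big(\int_{\Sigma_t}\frac1g\Big)^{2/3}.
\]
Thus $1/\Phi(t)\le C\int_{\Sigma_t}g^{-1}$. By the coarea formula, the integral of the right-hand side in $t$ is at most $C$. The levels $t\ge t_1-\Lambda$ contribute at most $1$ to \eqref{thick}.

\medskip\noindent\emph{Step 3. With $L=12nC_3$, there is $t_*\ge t_1-2C_3\Lambda$ such that $u\ge t_*$ on $\{d>L\}$.}
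Here $\{d>L\}$ is taken in the whole rescaled domain.

If $F(t_1)\le\Lambda^2$, then \eqref{thick} gives $t_1\le2C_3\Lambda$, and we take $t_*=0$. Otherwise, for $0<\sigma<\Lambda^2$ let $t_\sigma\in(0,t_1)$ be the least solution of $F(t)=F(t_1)-\sigma$. By Fubini's theorem,
\[
\frac1{\Lambda^2}\int_0^{\Lambda^2}\int_0^{t_\sigma}\frac{dt}{\sqrt{F(t_\sigma)-F(t)}}\,d\sigma\le3\int_0^{t_1}\frac{dt}{\Phi(t)}\le3C_3 .
\]
Choose $t_*=t_\sigma$ for which the inner integral is at most $3C_3$. Since $\Phi\le2\Lambda$ on $[t_*,t_1]$, \eqref{thick} gives $t_1-t_*\le2C_3\Lambda$.

Let $W$ solve $W'=\sqrt{2(F(t_*)-F(W))}$ with $W(0)=0$. It reaches $t_*$ by time $3C_3$, and we continue it as a constant. Then $W\in C^{1,1}$, $W'\ge0$ and $-f(W)\le W''\le0$. Put
\[
\psi(y)=\frac{(L/2)^{n+1}}n\big(|y|^{-n}-L^{-n}\big).
\]
In $B_L\setminus B_{L/2}$ we have $|D\psi|\le1$ and $\Delta\psi\ge0$, while $\psi\ge L/(4n)=3C_3$ in $B_{L/2}$. Hence $v=W(\psi)$ satisfies
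\[
-\Delta v\le f(v)\ \text{ in }B_L,\qquad v=0\ \text{ on }\partial B_L,\qquad v\le v(0)=t_* .
\]
Consider the set of centers $y\in\{d>L\}$ for which $v(\cdot-y)<u$ on $\overline B_L(y)$. It is open, and it contains $z$ because $t_*<t_1$. It is relatively closed by the strong maximum principle, since $u>0$. For small $r$ the set $\{d>L\}$ is connected. So $u>t_*$ on it.

\medskip\noindent\emph{Step 4.}
The function $u-t_*$ is nonnegative and superharmonic in $\{d>L\}$. It is at most $2C_3\Lambda$ at some point of $\overline B_{4L}(z_0)$, so its mean on $B_L(z_0)$ is at most $C(n)$.

Return to the original variables. A chain of at most $C(n)\log(1/r)$ balls along the inner normal leads from this ball to a ball whose size depends only on $\Omega$. Each step of the chain costs a factor $C(n)$ in the mean value inequality. So the mean of $u-t_*$ on the last ball is at most $Cr^{-N_0}$, with $N_0=N_0(n)$. For $r\le r(\Omega,\rho)$, \eqref{Har} now gives $\|Du\|_{L^2(\Omega\setminus\Omega_\rho)}\le C(\Omega,\rho)r^{-N_0}$. \qed

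\section{Proof of Proposition \ref{epsreg}}

We may assume that $\lambda=1$. Fix $x_0\in\Omega\cap B_1$, and for $j\ge0$ put
\[
r_j=2^{-j},\qquad E_j=B_{r_j}(x_0)\cap\{s<0.99+0.004\,r_j\},\qquad Y_j=\int_{E_j}g^2 .
\]
Let $m$ be as in Lemma \ref{cone}. We prove by induction that
\begin{equation}\label{ind}
Y_j\le\ep_0q^{-j}\qquad\forall j\ge0,
\end{equation}
where $q=q(n)\ge2^{2m+n}$ is chosen below. This gives $Y_j=o(r_j^n)$, so $x_0$ cannot belong to the open set $\{u_n<0.99g\}$, as claimed.

The case $j=0$ follows from the hypothesis. Assume \eqref{ind} up to $j$, and put $\sigma=(\ep_0q^{-j})^{1/4}$. No constant below depends on $q$ or $\ep_0$. By Lemma \ref{RH} and H\"older's inequality,
\begin{equation}\label{DG}
Y_{j+1}\le C^{j+1}Y_j\,|E_{j+1}|^{1/n}.
\end{equation}
Also $|E_{j+1}\cap\{g>\sigma\}|\le\sigma^2$. So it remains to bound the measure of the set where $g\le\sigma$.

\medskip\noindent\emph{Step 1: good points.}
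Call $x\in\Omega\cap B_{3r_j/4}(x_0)$ \emph{good} if $M_x(r_j/4)\le\sigma$. By the maximal theorem, the other points of this set have measure at most $C\sigma^2$.

Let $x$ be good. If $r_j/4\le t\le\frac14$, then $B_t(x)\subset B_{r_i}(x_0)$ for some $i\le j$ with $r_i\le8t$. We use the induction hypothesis for these $t$, and the assumption of the proposition for $t>\frac14$. Since $q\ge2^{2m+n}$, we get
\[
M_x(t)\le\sigma+C\ep_0^{1/2}t^m\qquad\forall t\le4 .
\]
For small $\ep_0$ this gives $M_x(4)\le1$, and hence $b_x(1)\ge1$. Iterating \eqref{c2}, we obtain
\begin{equation}\label{hopf}
b_x(t)\ge t^m\qquad\text{for all dyadic }t\le1\text{ with }t^m\ge C_4\sigma .
\end{equation}

\medskip\noindent\emph{Step 2: near a good point where $g$ is small, $g$ is often slightly larger.}
Let $\Lambda=\Lambda(n)\ge C_4+2$ be large, and then let $c_1=c_1(n)$ be small. Suppose that $\sigma\le\beta\le c_1r_j^m$, that $x$ is good, and that $g(x)\le\beta$.

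The function $b_x$ is continuous, and $b_x(0+)=u_n(x)\le\beta$. By \eqref{hopf} there is a first $t$ with $b_x(t)=\Lambda\beta$, and
\[
t\le2(\Lambda\beta)^{1/m}\le r_j/16 .
\]
In particular $M_x(4t)\le\beta$ and $b_x(t/2)\le\Lambda\beta$. So \eqref{c3} gives
\[
\fint_{S_t}g\ge c\Lambda\beta\ge2\beta,\qquad \fint_{S_t}g^2\le C\Lambda^2\beta^2 .
\]
Hence there are $\Lambda'=\Lambda'(n)\ge2$ and $c'=c'(n)>0$ with
\begin{equation}\label{por}
|B_{2t}(x)\cap\{\beta<g\le\Lambda'\beta\}|\ge c't^n .
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
Choose $C_5$ with $C_5+4\Lambda^{1/m}\le C_5\Lambda'^{1/m}$, and put
\[
\mu(\beta)=\big|\{x\in\Omega:\ |x-x_0|<r_{j+1}+C_5\beta^{1/m},\ g(x)\le\beta\}\big| .
\]
We may assume that $C_5c_1^{1/m}\le\frac14$. Apply the Vitali covering lemma to the balls in \eqref{por}, centered at the good points counted by $\mu(\beta)$. This gives
\[
\mu(\beta)\le C\sigma^2+C\big(\mu(\Lambda'\beta)-\mu(\beta)\big)\qquad\text{for }\sigma\le\beta\le c_1r_j^m .
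\]
That is, $\mu(\beta)\le\frac C{C+1}\mu(\Lambda'\beta)+\sigma^2$. Iterating, we get
\[
\mu(\sigma)\le C(\sigma/r_j^m)^a+C\sigma^2
\]
for some $a=a(n)\in(0,1)$. This bound is trivial if $\sigma>c_1r_j^m$. Thus $|E_{j+1}|\le C^{j+1}\sigma^a$, and \eqref{DG} yields
\[
Y_{j+1}\le C_6^{j+1}(\ep_0q^{-j})^{1+\frac a{4n}} .
\]
Choose $q$ with $q^{a/(4n)}\ge C_6$, and then $\ep_0$ with $C_6\ep_0^{a/(4n)}\le1/q$. This proves \eqref{ind} for $j+1$. \qed

\section{Proofs of Theorems \ref{main} and \ref{bdry} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{bdry}]
Let $R$ and $N_0$ be as in Proposition \ref{plateau}. Apply Proposition \ref{decay} with $N=N_0+n$, and put $I=\|Du\|_{L^2(\Omega\setminus\Omega_{\rho_N})}$. Take any $p\in\partial\Omega$ and the $R$-chart at $p$ at a small scale $r$. With $\lambda=r^{N_0+1}I$, in this chart we have
\begin{equation}\label{small}
\int_{B_R\cap\{s<0.994\}}g^2\le r^{2-n}\cY(Rr)\le C(\Omega)r^n\lambda^2\le\ep_0\lambda^2,
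\end{equation}
provided that $r\le r(\Omega)$.

We claim that $u_n\ge0.99g$ in $\Omega\cap B_1$. If $I=0$, this is immediate from \eqref{small}. Let $I>0$. If some $x\in\Omega\cap B_2$ had $M_x(4)\le\lambda$ and $b_x(1)\le\lambda$, then Proposition \ref{plateau} would give $I\le C(\Omega)rI$. This is false once $r=r(\Omega)$ is small enough. So Proposition \ref{epsreg} applies and proves the claim.

The function $u_n\ge0$ solves a linear equation with bounded potential, and it is positive near $\partial\Omega$. By the strong maximum principle, $u_n>0$ in $\Omega\cap B_1$. This is \eqref{mono} with $\rho=r/2$.

Finally, let $x\in\Omega_\rho$, and use the chart at a nearest boundary point, so that $x\in B_{1/2}$. In $\Omega\cap B_1$ the function $u$ increases in all directions of $\cC$. Hence $u(x)$ is at most the mean of $u$ over $(x+\cC)\cap B_{1/2}(x)$. In the original variables this reads $u(x)\le Cr^{-n}\|u\|_{L^1(\Omega)}$, which is \eqref{Linf}.
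\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho$ be as in Theorem \ref{bdry}, and consider a ball $B_t(y)$ with $y\in\Omega$.

Suppose first that $t\le\rho/4$. If $d(y)<\rho/2$, then $\Omega\cap B_t(y)\subset\Omega_\rho$, and \eqref{Linf} gives the required bound on this ball. If $d(y)\ge\rho/2$, we apply \eqref{int}, rescaled, in $B_{\rho/2}(y)$.

Now let $t>\rho/4$. When $n=10$, we use $|\Omega\cap B_t(y)|\ge c(\Omega)$. When $n\ge11$, a finite cover by balls of radius $\rho/4$ gives $\|u\|_{L^{p_n}(\Omega)}\le C(\Omega)\|u\|_{L^1(\Omega)}$. This suffices because $2+\frac4{p_n-2}<n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The constants in \eqref{glob} and \eqref{Linf} do not depend on $f_k$, and the left-hand sides are lower semicontinuous under convergence in $L^1(\Omega)$.
\end{proof}

\section*{Appendix\quad Proof of Lemma \ref{qual}}

Here the constants may depend on $u$. A $C^1$ domain satisfies a uniform interior cone condition with cones as close to a half-space as we wish. Comparing the positive superharmonic function $u$ with the homogeneous harmonic function of such a cone gives $u\ge cd^{3/2}$.

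Let $x_k\to p\in\partial\Omega$, and put
\[
u_k(y)=\frac{u(x_k+d(x_k)y)}{u(x_k)} .
\]
Since $f(u)$ is bounded, $|\Delta u_k|\le Cd(x_k)^{1/2}\to0$. So, in the part of any fixed ball that lies in the rescaled domain, $u_k$ differs uniformly by $o(1)$ from its harmonic replacement. The replacement is positive and vanishes on the rescaled boundary.

We apply the Carleson estimate and the boundary H\"older estimate in Lipschitz domains; see \cite[Chapter 11]{CS}. They show that a subsequence of $u_k$, extended by zero, converges locally uniformly. The limit is a nonnegative harmonic function in $\{y\cdot\nn(p)>-1\}$ that vanishes on the boundary and equals $1$ at the origin. It is therefore $1+y\cdot\nn(p)$. By interior estimates the convergence is $C^1$ near the origin. Hence $Du_k(0)\to\nn(p)$, which proves the lemma. \qed

\begin{thebibliography}{99}\small

\bibitem{BV} H. Brezis and J. L. V\'azquez, Blow-up solutions of some nonlinear elliptic problems, Rev. Mat. Univ. Complut. Madrid 10 (1997), 443--469.

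\bibitem{Br} F. Brock, Continuous rearrangement and symmetry of solutions of elliptic problems, Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra, Stable solutions to semilinear elliptic equations are smooth up to dimension 9, Acta Math. 224 (2020), 187--252.

\bibitem{CS} L. Caffarelli and S. Salsa, \emph{A Geometric Approach to Free Boundary Problems}, Amer. Math. Soc., 2005.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics, Invent. Math. 218 (2019), 889--977.

\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions and R. D. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, J. Math. Pures Appl. 61 (1982), 41--63.

\bibitem{DMP} M. del Pino, M. Musso and F. Pacard, Bubbling along boundary geodesics near the second critical exponent, J. Eur. Math. Soc. 12 (2010), 1553--1605.

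\bibitem{Er} I. U. Erneta, Boundary H\"older continuity of stable solutions to semilinear elliptic problems in $C^{1,1}$ domains, arXiv:2305.07062.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{HZZ} L.-H. Huang, Y. Zhou and W. Zou, Interior regularity for stable solutions of semilinear elliptic equations with sign-changing nonlinearities, arXiv:2610.21641.

\bibitem{Ko} N. Korevaar, An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation, Proc. Sympos. Pure Math. 45, Part 2 (1986), 81--89.

\bibitem{Le} P. Le, Boundary regularity without convexity and finite Morse index bounds, arXiv:2612.47311.

\bibitem{PZZ} F. Peng, Y. R.-Y. Zhang and Y. Zhou, Optimal regularity \& Liouville property for stable solutions to semilinear elliptic equations in $\R^n$ with $n\ge10$, arXiv:2105.02535.

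\bibitem{SZ} P. Sternberg and K. Zumbrun, Connectivity of phase boundaries in strictly convex domains, Arch. Rational Mech. Anal. 141 (1998), 375--400.

\end{thebibliography}
\end{document}
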